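\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\tb}{tb}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{{\bf A Counting Proof of the Quadratic Gap\\ for Task-based Embedded Index Coding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\em embedded index coding}, each vertex of a graph wants one bit and knows the bits wanted by its neighbors, and the vertices meet these demands by broadcasting to one another. A code is {\em task-based} if each vertex listens to a single sender. Haviv proved that for every $k$ some graph has minrank $k$, and hence a linear embedded index code of length at most $2k$, while its shortest task-based code has length $\Theta(k^2)$. His graphs have exponentially many vertices and are analyzed through their eigenvalues.

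We give an elementary and self-contained proof of this theorem. We use the subsets of size one or three of a $k$-element set, adjacent when they share exactly one element. The lower bound is a single count: there are $\binom{k}{3}$ triples, and a sender can serve at most $3k$ of them for each bit it broadcasts.
\end{abstract}

\section{Introduction}

An instance of {\em index coding}, a problem due to Birk and Kol~\cite{BK98}, is given by a side information graph $G=(V,E)$, which in this paper is always undirected. Each vertex $i$ is a receiver that wants a bit $x_i$ and already knows $x_j$ for all of its neighbors $j$. A central sender, who knows all the bits, looks for a short broadcast from which every receiver can work out its own. Bar-Yossef, Birk, Jayram, and Kol~\cite{BBJK11} proved that the best length achievable by an $\F_2$-linear broadcast is the minrank of the graph, $\minrk_2(G)$.

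In the {\em embedded} model of Porter and Wootters~\cite{PW21} there is no central sender. The receivers themselves broadcast functions of the bits they know, and the cost is the total number of bits sent. Porter and Wootters showed that this loses little: if $G$ has no isolated vertices, then $2\cdot\minrk_2(G)$ bits suffice. They also introduced {\em task-based} codes, in which each receiver has to decode from its side information and the broadcast of just one sender. In such a code, a sender that fails or is delayed harms only the receivers assigned to it.

The price of this restriction was determined by Haviv~\cite{Haviv19}. Write $\tb(G)$ for the length of a shortest linear task-based code for $G$. He showed that $\tb(G)=O(\minrk_2(G)^2)$ for all graphs without isolated vertices and, as his main theorem, that this quadratic bound is attained.

\subsection{Our Contribution}

We give a simpler proof of Haviv's main theorem.

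\begin{theorem}[\cite{Haviv19}]\label{thm:main}
For each $k\geq 1$, some undirected graph $G$ satisfies $\minrk_2(G)=k$ and $\tb(G)=\Theta(k^2)$.
\end{theorem}

For $k\geq 3$ we exhibit a graph $H_k$, whose vertices are the singletons and the triples of a $k$-element set, such that
\[
\minrk_2(H_k)=k
\qquad\text{and}\qquad
\frac{(k-1)(k-2)}{18}\;\leq\;\tb(H_k)\;\leq\; k^2+k .
\]
The point is that $H_k$ has order $k^3$ triples, while the triples adjacent to any one vertex are covered by $3k$ independent sets. Each sender can therefore be analyzed on its own, whichever other senders take part in the code.

The proof works directly from the definitions and uses no earlier result. As in~\cite{Haviv19}, the lower bound also holds for non-linear codes. The graph $H_k$ has only $\binom{k}{3}+k$ vertices, compared with $(2^k-1)2^{k-1}$ in~\cite{Haviv19}.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one~\cite{Haviv19}. It uses the complement of a graph of Peeters~\cite{Peeters96}, whose vertices are the pairs $(u,v)\in\F_2^k\times\F_2^k$ with $\langle u,v\rangle=1$. The eigenvalues of Peeters' graph, computed by Chlamt\'a\v{c} and Haviv~\cite{CH14}, are combined with a theorem of Alon and Krivelevich~\cite{AK97} to show that every large set of receivers contains an independent set of size $\Omega(k)$. A separate count in subspaces of $\F_2^k$ then shows that in a short code $\Omega(k)$ senders must serve large sets. We need neither step. We do keep from~\cite{Haviv19} the idea of applying the standard independent set bound for index codes (see~\cite{BBJK11}) to the receivers of each sender.

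Our graph is essentially a classical one. Its restriction to the triples is Nagy's explicit Ramsey graph~\cite{Nagy72}. Haemers~\cite{Haemers78} bounded the minrank of that graph in his work on the Shannon capacity (see also~\cite{BC18}), by the parity argument familiar from Berlekamp's Oddtown theorem~\cite{Berlekamp69}, and Claim~\ref{claim:minrk} below repeats this argument. Graphs defined by set intersections were also used in index coding by Lubetzky and Stav~\cite{LS09}, to separate linear from non-linear codes. Our contribution is the observation that the neighborhoods in Nagy's graph force task-based codes to be long. We add the singletons to make the minrank exactly $k$ and to have convenient senders for the upper bound.

\subsection{Outline}

Section~\ref{sec:prelim} contains the definitions and the independent set bound. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} and its non-linear version. Section~\ref{sec:remarks} closes with some remarks.

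\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. We write $[k]=\{1,\ldots,k\}$. The set of neighbors of a vertex $i$ is $N(i)$, so $i\notin N(i)$. For $x\in\F_2^V$ and $W\subseteq V$, the vector $x|_W$ consists of the coordinates of $x$ in $W$.

\begin{definition}[Task-based codes~\cite{PW21,Haviv19}]
A {\em task-based embedded index code} for $G=(V,E)$, or {\em task-based code} for short, specifies
\begin{enumerate}
\item a set $S\subseteq V$ of senders, with an encoder $E^{(j)}:\F_2^{N(j)}\to\F_2^{\ell_j}$ for each $j\in S$, and
\item for each $i\in V$, a sender $j_i\in S$, said to {\em serve} $i$, and a decoder $D^{(i)}$ such that
\[
D^{(i)}\big(E^{(j_i)}(x|_{N(j_i)}),\,x|_{N(i)}\big)=x_i \qquad\text{for all } x\in\F_2^V .
\]
\end{enumerate}
Its {\em length} is $\sum_{j\in S}\ell_j$, and it is {\em linear} if all its encoders and decoders are linear. The least length of a linear task-based code for $G$ is denoted by $\tb(G)$.
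\end{definition}

\begin{definition}[Minrank~\cite{Haemers78}]
A matrix $M\in\F_2^{V\times V}$ {\em represents} $G=(V,E)$ if its diagonal entries are $1$ and $M_{i,j}=0$ whenever $i$ and $j$ are distinct and non-adjacent. The least rank over $\F_2$ of such a matrix is denoted by $\minrk_2(G)$.
\end{definition}

The following lemma is standard.

\begin{lemma}\label{lemma:basic}
In any task-based code, linear or not, a sender $j$ serves only neighbors of $j$, and it serves at most $\ell_j$ vertices of any independent set.
\end{lemma}

\begin{proof}
If $i\notin N(j)$, then flipping $x_i$ changes neither the broadcast of $j$ nor the side information of $i$, so $j$ cannot serve $i$.

Now let $I$ be an independent set of vertices served by $j$, and consider the $2^{|I|}$ vectors $x$ that vanish outside $I$. On these vectors the side information of every vertex of $I$ is zero, so the broadcast of $j$ alone determines $x$. Hence $2^{|I|}\leq 2^{\ell_j}$.
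\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The Graph Family $H_k$.}
For $k\geq3$, the vertices of $H_k$ are the subsets of $[k]$ of size one ({\em singletons}) or three ({\em triples}). Two distinct vertices $A$ and $B$ are adjacent if $|A\cap B|=1$. Distinct vertices share at most two elements, so they are adjacent exactly when $|A\cap B|$ is odd.

\begin{claim}\label{claim:minrk}
For every $k\geq3$, $\minrk_2(H_k)=k$.
\end{claim}

\begin{proof}
The matrix $M_{A,B}=|A\cap B|\bmod 2$ represents $H_k$. Its entries are the inner products of characteristic vectors in $\F_2^k$, so its rank is at most $k$. Conversely, the $k$ singletons are pairwise non-adjacent, so every matrix that represents $H_k$ has a $k\times k$ identity submatrix.
\end{proof}

The same parity argument gives a task-based code.

\begin{lemma}\label{lemma:upper}
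For every $k\geq3$, $\tb(H_k)\leq k^2+k$.
\end{lemma}

\begin{proof}
Each singleton is served by some triple containing it, which broadcasts the wanted bit uncoded. This takes $k$ bits in total. In addition, each singleton $\{a\}$, whose neighbors are the triples containing $a$, broadcasts the $k$ bits
\[
y_{a,b}=\sum_{U\in N(\{a\}):\ b\in U}x_U \qquad (b\in[k]).
\]
A triple $T$ is served by $\{a\}$ for $a=\min T$. It computes, over $\F_2$,
\[
\sum_{b\in T}y_{a,b}\;=\sum_{U\in N(\{a\})}|T\cap U|\cdot x_U\;=\;x_T+\sum_{U\in N(\{a\})\cap N(T)}x_U ,
\]
and subtracts the last sum, which it knows. This code is linear and has length $k^2+k$.
\end{proof}

We now prove the lower bound.

\begin{lemma}\label{lemma:lower}
For every $k\geq 3$, every task-based code for $H_k$, linear or not, has length at least $(k-1)(k-2)/18$.
\end{lemma}

\begin{proof}
Fix a sender $B$. By Lemma~\ref{lemma:basic}, every triple served by $B$ is adjacent to $B$, so it contains a pair $\{a,b\}$ with $a\in B$ and $b\in[k]\setminus B$. There are at most $3k$ such pairs. The triples that contain a given pair form an independent set, because any two of them share two elements. By Lemma~\ref{lemma:basic} again, $B$ serves at most $\ell_B$ of them. Thus $B$ serves at most $3k\cdot\ell_B$ triples altogether. Since every triple is served by some sender,
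\[
\sum_{B\in S}\ell_B\;\geq\;\frac{1}{3k}\binom{k}{3}\;=\;\frac{(k-1)(k-2)}{18}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\geq3$, take $G=H_k$ and apply Claim~\ref{claim:minrk} and Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}. For $k\in\{1,2\}$, take $k$ disjoint edges, for which $\minrk_2(G)=k$ and $\tb(G)=2k$.
\end{proof}

\subsection{Task-based Non-linear Index Coding}

Let $\beta_1(G)$ be the least $\ell$ for which there is a function $f:\F_2^V\to\F_2^\ell$, not necessarily linear, such that for every vertex $i$ the bit $x_i$ is determined by $f(x)$ and $x|_{N(i)}$. The non-linear version of Theorem~\ref{thm:main}, also due to Haviv, holds for the same graphs.

\begin{proposition}[\cite{Haviv19}]\label{prop:nonlinear}
For each $k\geq1$, there is a graph $G$ with $\beta_1(G)=k$ whose shortest task-based code, with no linearity requirement, has length $\Theta(k^2)$.
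\end{proposition}

\begin{proof}
For $k\leq2$ take $k$ disjoint edges. For $k\geq3$ take $H_k$. By Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}, it remains only to show that $\beta_1(H_k)=k$. As in the proof of Lemma~\ref{lemma:basic}, the $2^k$ vectors that vanish outside the singletons must have distinct broadcasts, so $\beta_1(H_k)\geq k$. In the other direction, broadcast $z_b=\sum_{B\ni b}x_B$ for each $b\in[k]$, where $B$ ranges over the vertices of $H_k$. A vertex $A$ then recovers its bit from $\sum_{b\in A}z_b=x_A+\sum_{B\in N(A)}x_B$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{itemize}
\item The gap between task-based and unrestricted embedded codes for $H_k$ can be seen without the general bound of~\cite{PW21}. In the notation above, $z_b=x_{\{b\}}+y_{b,b}$. Hence, if the receivers may listen to all senders, then the $2k$ bits $x_{\{b\}}$ and $y_{b,b}$ from the code of Lemma~\ref{lemma:upper} already suffice.

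\item The graph $H_k$ is an induced subgraph of the graph used in~\cite{Haviv19}, on the pairs $(u,u)$ with $u$ of Hamming weight one or three. Deleting vertices removes potential senders as well as receivers, and this is what makes $H_k$ easier to analyze. For the same reason, Lemma~\ref{lemma:lower} does not by itself give a lower bound for that larger graph.

\item In terms of the number $n$ of vertices, the ratio $\tb(G)/\minrk_2(G)$ is $\Theta(n^{1/3})$ for $H_k$ and $\Theta(\log n)$ for the graphs of~\cite{Haviv19}. It is always $O(n^{1/2})$, by the trivial bound $\tb(G)\leq n$ and Haviv's bound $\tb(G)=O(\minrk_2(G)^2)$. We do not know the largest possible exponent.
\end{itemize}

\end{document}
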